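\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage=true]{hyperref}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{stmod}{\bf Steinberg module}
\newtheorem*{outline}{\bf Outline}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
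\newcommand{\Q}{\mathbb Q}
\newcommand{\ua}{\underline{a}}
\newcommand{\ue}{\underline{\varepsilon}}

\title{Subset sums and the top-dimensional cohomology of $\Gamma_{0,n}^+(p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma_{0,n}^+(p)$ be the stabilizer in $\SL_n(\Z)$ of a line modulo a prime $p$. We give a short proof of Abdelnaim's theorem that $\HH^{\binom n2}(\Gamma_{0,n}^+(p);\Q)=0$ for $n\geq 3$ when $p\in\{2,3,5,7,13\}$ or $p\leq 6n-14$. The proof applies the pigeonhole principle to the subset sums of a modular symbol, and it enlarges the second range to $p<2^{n-1}$. We also reprove the accompanying non-vanishing theorem.
\end{abstract}
\tableofcontents

\section{Introduction}

By work of Borel--Serre \cite{BS}, a finite-index subgroup of $\SL_n(\Z)$ has no rational cohomology above degree $\binom n2$. What happens in that degree depends on the subgroup. The cohomology is zero for $\SL_n(\Z)$ itself when $n\geq2$ \cite{LS}, and it is large for principal congruence subgroups of prime level \cite{MPP}. Between these lie the groups
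\[
\Gamma_{0,n}^+(p)=\left\{A\in\SL_n(\Z)\ \middle|\ Ae_1\equiv\lambda e_1 \bmod p\ \text{ for some }\lambda\in\F_p^\times\right\}.
\]
Abdelnaim \cite[Theorem A]{Abd} proved that their top cohomology vanishes for $n\geq 3$ if $p\in\{2,3,5,7,13\}$ or $p\leq 6n-14$. We give an elementary proof of a stronger statement.

\begin{atheorem}\label{thA}
Let $n\geq 3$, and let $p$ be a prime with $p<2^{n-1}$ or $p\in\{2,3,5,7,13\}$. Then
\[\HH^{\binom n2}\left(\Gamma_{0,n}^+(p);\Q\right)=0.\]
\end{atheorem}

Every prime $p\leq 6n-14$ satisfies $p<2^{n-1}$. Indeed, for $n=3,4,5$ the largest such primes are $3,7,13$, and $6n-14<2^{n-1}$ for $n\geq 6$. Abdelnaim asks for the largest $n$ at which the top cohomology is nonzero, and Theorem~\ref{thA} bounds it by $1+\log_2p$.

We also give a direct proof of the non-vanishing theorem \cite[Theorem B]{Abd}.

\begin{atheorem}\label{thB}
We have $\HH^1(\Gamma_{0,2}^+(p);\Q)\neq0$ for every prime $p$, and $\HH^3(\Gamma_{0,3}^+(p);\Q)\neq0$ for every prime $p\notin\{2,3,5,7,13\}$.
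\end{atheorem}

\begin{stmod}
For $n\geq2$, let $\St_n(\Q)$ be the reduced integral homology in degree $n-2$ of the Tits building, the complex of flags of proper nonzero subspaces of $\Q^n$. Borel--Serre duality \cite{BS} expresses the top cohomology as a space of coinvariants:
\begin{equation}\label{duality}
\HH^{\binom n2}\left(\Gamma_{0,n}^+(p);\Q\right)\cong M_n(p):=\left(\St_n(\Q)\otimes\Q\right)_{\Gamma_{0,n}^+(p)}.
\end{equation}
\end{stmod}

Let $\Gamma_{0,n}^\pm(p)\subset\GL_n(\Z)$ be defined by the same congruence as $\Gamma_{0,n}^+(p)$. In \cite{Abd}, the space $M_n(p)$ is split into the $\Gamma_{0,n}^\pm(p)$-coinvariants of $\St_n(\Q)\otimes\Q$ and of its twist by the determinant, and the summands are treated separately. We do not need this splitting. The vanishing of the first summand \cite[Theorem C]{Abd} follows from Theorem~\ref{thA}, and for the second our method gives the following extension of \cite[Theorem D]{Abd}.

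\begin{atheorem}\label{thC}
Let $p$ be a prime and $n\geq2$. If $n$ is odd, or $p<2^n$, or $n=2$ and $p\in\{5,7,13\}$, then
\[\left(\St_n(\Q)\otimes\Q^{\det}\right)_{\Gamma_{0,n}^\pm(p)}=0.\]
\end{atheorem}

\begin{outline}
In Section~\ref{sec:symbols}, we span $M_n(p)$ by symbols $[a_1,\dots,a_n]$ with $a_i\in\F_p$. Section~\ref{sec:sums} contains the main argument. If two subsets of the nonzero entries have the same sum, then the symbol is a sum of symbols with one more zero, and a symbol with two zeros vanishes. This settles the range $p<2^{n-1}$. The four remaining pairs $(n,p)$ in Theorem~\ref{thA} reduce to a short calculation with $n=3$, carried out in Section~\ref{sec:three}. Section~\ref{sec:proofs} proves the theorems.

Apart from \eqref{duality}, the proof of Theorem~\ref{thA} quotes only the classical properties of apartment classes in Theorem~\ref{AR}, which make no reference to $p$. The proof in \cite{Abd} uses Bykovski\u\i's presentation of $\St_n(\Q)$, the homology of quotients of complexes of frames, a map-of-posets spectral sequence, and the Dias da Silva--Hamidoune theorem. Of these we use only Bykovski\u\i's presentation, and only for Theorem~\ref{thB}.

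Several ideas come from earlier work. The symbols go back to Manin \cite{Manin} for $n=2$, and to Ash--Grayson--Green \cite{AGG}, who used them in machine computations for $n=3$. Abdelnaim \cite[Section 6]{Abd} eliminates generators by finding signed zero sums with three terms; our gain comes from allowing any number of terms. Abdelnaim--Miller \cite[Section 3]{AM} give a direct argument with apartment classes in the smaller range $n\geq p+2$, applying the pigeonhole principle to individual entries. Versions of relation (R3) below, and of the vanishing of symbols with two zeros, appear in the work of Kontsevich--Pestun--Tschinkel \cite{KPT}. Zero sums of arbitrary length are used by Tschinkel--Yang--Zhang \cite{TYZ} to prove vanishing for the related combinatorial Burnside groups.
\end{outline}

\section{Symbols}\label{sec:symbols}

Fix a prime $p$ and $n\geq 2$. In this section, we find a spanning set of $M_n(p)$ and three relations that it satisfies.

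\subsection{Apartment classes}

We regard $\Q^n$ as a space of row vectors, on which matrices act from the right. This does not affect the coinvariants, since taking annihilators identifies the buildings of row and column vectors. Each ordered basis of $\Q^n$ has an \emph{apartment class} $\langle v_1,\dots,v_n\rangle\in\St_n(\Q)$, and $\langle v_1,\dots,v_n\rangle A=\langle v_1A,\dots,v_nA\rangle$ for $A\in\GL_n(\Z)$.

\begin{theorem}[{Ash--Rudolph \cite[Section 2 and Theorem 4.1]{AR}}]\label{AR}
Apartment classes have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The class $\langle v_1,\dots,v_n\rangle$ is alternating in the $v_i$, and is unchanged when one of them is multiplied by a nonzero scalar.
\item If $w=\sum_i\varepsilon_iv_i\neq0$ with $\varepsilon_i\in\Q$, then
\[\langle v_1,\dots,v_n\rangle=\sum_{i:\ \varepsilon_i\neq0}\langle v_1,\dots,v_{i-1},w,v_{i+1},\dots,v_n\rangle.\]
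\item The apartment classes of bases of $\Z^n$ generate $\St_n(\Q)$.
\end{enumerate}
\end{theorem}

For $g\in\GL_n(\Z)$, we write $\langle g\rangle$ for the apartment class of the rows of $g$.

\subsection{Relations}

\begin{definition}
A \emph{system of symbols of rank $n$} is a family of vectors $[\ua]=[a_1,\dots,a_n]$ in a $\Q$-vector space, indexed by $\ua\in\F_p^n\setminus\{0\}$, that satisfies the following relations.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item $[\lambda\ua]=[\ua]$ for $\lambda\in\F_p^\times$.
\item $[X\ua]=\sign(X)[\ua]$ for each signed permutation matrix $X\in\SL_n(\Z)$, where $\sign(X)$ is the sign of the underlying permutation.
\item For each nonzero $\ue\in\{-1,0,1\}^n$, with $s=\sum_i\varepsilon_ia_i$,
\[[\ua]=\sum_{i:\ \varepsilon_i\neq0}[a_1,\dots,a_{i-1},\varepsilon_is,a_{i+1},\dots,a_n].\]
\end{enumerate}
\end{definition}

For $\ue=e_i+e_j$ with $i\neq j$, relation (R3) reads
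\begin{equation}\label{three}
[\dots,x,\dots,y,\dots]=[\dots,x+y,\dots,y,\dots]+[\dots,x,\dots,x+y,\dots].
\end{equation}

\begin{lemma}\label{span}
The space $M_n(p)$ is spanned by a system of symbols of rank $n$.
\end{lemma}

\begin{proof}
Given $\ua\neq0$, choose $g\in\SL_n(\Z)$ with first column congruent to $\ua$, which is possible because $\SL_n(\Z)$ surjects onto $\SL_n(\F_p)$. Let $[\ua]$ be the image of $\langle g\rangle$ in $M_n(p)$. If $g'\in\SL_n(\Z)$ has first column congruent to $\lambda\ua$, then $g^{-1}g'\in\Gamma_{0,n}^+(p)$, so $\langle g'\rangle$ has the same image. Thus $[\ua]$ is well defined and (R1) holds. The symbols span by parts (a) and (c) of Theorem~\ref{AR}, and (R2) follows from part (a) applied to $Xg$.

For (R3), let $v_1,\dots,v_n$ be the rows of $g$ and put $w=\sum_i\varepsilon_iv_i$. For $\varepsilon_i\neq0$, let $g_i$ be obtained from $g$ by replacing $v_i$ with $\varepsilon_iw$. Then $\det g_i=\varepsilon_i^2=1$, and the first column of $g_i$ reduces to $\ua$ with $a_i$ replaced by $\varepsilon_is$. Parts (a) and (b) give $\langle g\rangle=\sum_i\langle g_i\rangle$.
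\end{proof}

\section{Subset sums}\label{sec:sums}

Fix a system of symbols of rank $n$.

\begin{lemma}\label{pigeon}
If $\ua$ has exactly $k$ nonzero entries and $2^k>p$, then $[\ua]$ is a sum of symbols with exactly $k-1$ nonzero entries.
\end{lemma}

\begin{proof}
Among the $2^k$ subsets of $\{i\mid a_i\neq0\}$ there are two, $I\neq J$, with $\sum_{i\in I}a_i=\sum_{i\in J}a_i$ in $\F_p$. Apply (R3) with $\ue$ the difference of their indicator vectors. Then $s=0$, so each term on the right is obtained from $[\ua]$ by replacing one nonzero entry with $0$.
\end{proof}

\begin{proposition}\label{range}
If $p<2^{n-1}$, then every system of symbols of rank $n$ is zero.
\end{proposition}

\begin{proof}
By Lemma~\ref{pigeon} for $k=n$ and $k=n-1$, every symbol is a sum of symbols with at least two zero entries. For such a symbol, \eqref{three} with $x=y=0$ says that $[\ua]=2[\ua]$, so $[\ua]=0$.
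\end{proof}

\begin{remark}
This argument uses only (R3). It never divides, and it does not need $p$ to be prime. Hence it also shows that the integral coinvariants $\St_n(\Q)_\Gamma$ vanish for $\Gamma=\{A\in\SL_n(\Z)\mid Ae_1\equiv e_1\bmod N\}$ whenever $1\leq N<2^{n-1}$.
\end{remark}

\section{Case \texorpdfstring{$n=3$}{n=3}}\label{sec:three}

\begin{proposition}\label{small}
If $p\in\{5,7,13\}$, then every system of symbols of rank $3$ is zero.
\end{proposition}

\begin{proof}
For any $3\times3$ signed permutation matrix $X$, one of $\pm X$ has determinant $1$. So by (R1) and (R2), symbols are alternating and are even in each entry. In particular, a symbol vanishes if two of its entries agree up to sign.

\medskip\noindent\emph{Step 1: symbols with a zero entry vanish.}
It suffices to show that $h(x)=[0,1,x]$ is zero for all $x\in\F_p$. The function $h$ is even, and $h(0)=h(1)=0$. For $x\neq 0$ we have
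\[
h(-1/x)=-h(x)\qquad\text{and}\qquad h(x+1)=h(x)+h(1+1/x),
\]
since $[0,x,-1]=-[0,1,x]$ and $[0,1,x]=[0,x+1,x]+[0,1,x+1]$. These identities give the following equations.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
p&\text{first identity}&\text{second identity}\\ \hline
5&h(2)=0&\\
7&h(3)=-h(2)&h(3)=2h(2)\\
13&h(6)=-h(2),\quad h(4)=-h(3),\quad h(5)=0&h(3)=h(2)+h(5),\quad h(4)=2h(3)
\end{array}
\]
In each row they force $h=0$.

\medskip\noindent\emph{Step 2: the other symbols vanish.}
For $p=5,7$ this follows from Step 1 and Lemma~\ref{pigeon}, as $p<2^3$.

Let $p=13$. The powers of $2$ run through $\F_{13}^\times/\{\pm1\}$ in the cyclic order $1,2,4,5,3,6$. Three distinct vertices of this hexagon either include two neighbors or occupy alternate positions. After scaling and reordering, we therefore need only consider $[1,3,4]$ and $[1,2,x]$ for $3\leq x\leq 6$. Moreover, $[1,2,6]=[2,4,-1]=[1,2,4]$.

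Since $1+2-3=0$ and $1+3-4=0$, relation (R3) and Step 1 give $[1,2,3]=[1,3,4]=0$. Now expand $[1,2,3]$ by \eqref{three} in two ways:
\begin{align*}
0&=[1,5,3]+[1,2,5]=2[1,2,5],&&\text{as }5\cdot(1,5,3)=(5,-1,2),\\
0&=[4,2,3]+[1,2,4]=-[1,2,5]+[1,2,4],&&\text{as }6\cdot(4,2,3)=(-2,-1,5).
\end{align*}
Hence $[1,2,5]=[1,2,4]=0$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{The proof of Theorem~\ref{thA}}

By \eqref{duality} and Lemma~\ref{span}, it is enough to show that every system of symbols of rank $n$ is zero. Propositions~\ref{range} and~\ref{small} do this in all cases except $(n,p)=(4,13)$. In that case $p<2^4$, so by Lemma~\ref{pigeon} we need only consider symbols with a zero entry. The symbols with a zero in a fixed position, indexed by their other three entries, form a system of rank $3$. They vanish by Proposition~\ref{small}.\qed

\subsection{The proof of Theorem~\ref{thB}}

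To produce nonzero classes we need a complete set of relations.

\begin{theorem}[{Bykovski\u\i\ \cite{Byk}; see also \cite{CP}}]\label{Byk}
The abelian group $\St_n(\Q)$ is presented by the apartment classes of ordered bases of $\Z^n$, subject to being alternating, being unchanged under $v_i\mapsto-v_i$, and
\[\langle v_1,v_2,\dots,v_n\rangle=\langle v_1+v_2,v_2,\dots,v_n\rangle+\langle v_1,v_1+v_2,\dots,v_n\rangle.\]
\end{theorem}

Let $V_n$ be the space of functions $\F_p^n\to\Q$ that are alternating, even in each variable, and invariant under scaling by $\F_p^\times$. Suppose that a nonzero $f\in V_n$ satisfies
\begin{equation}\label{feq}
f(x,y,\dots)=f(x+y,y,\dots)+f(x,x+y,\dots).
\end{equation}
By Theorem~\ref{Byk}, the rule $\langle g\rangle\mapsto f(ge_1\bmod p)$ then defines a nonzero $\Gamma_{0,n}^+(p)$-invariant homomorphism $\St_n(\Q)\to\Q$, so $M_n(p)\neq0$. By \eqref{duality}, it remains to find such an $f$.

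For $n=2$, take $f(x,y)=\delta(x)-\delta(y)$, where $\delta$ is the indicator function of $0$.

Now let $n=3$, and let $p=11$ or $p>13$. The formula for $f$ below is modeled on the non-cuspidal classes of \cite{AGG}, and the count condenses the one in \cite[Section 4]{Abd}. Let $W=\{u\in V_2\mid u(1,0)=0\}$. An element of $W$ has one freely chosen value $u(1,x)$ for each set $\{\pm x,\pm1/x\}\subset\F_p^\times$ with $x^4\neq1$. Hence $\dim W\geq\lceil(p-5)/4\rceil$. For $u\in W$, put
\[f(x,y,z)=u(x,y)+u(y,z)+u(z,x).\]
Then $f\in V_3$ and $f(x,y,0)=u(x,y)$, so $f\neq0$ if $u\neq0$. Expanding gives
\[f(x,y,z)-f(x+y,y,z)-f(x,x+y,z)=f(x,y,-x-y).\]
Thus \eqref{feq} holds if $f$ vanishes at the $p+1$ points of the projective line $x+y+z=0$. As $f$ is alternating, this is one linear condition on $u$ for each orbit of the symmetric group $\Sigma_3$ on the line.

The points fixed by a transposition are the six points obtained by permuting the coordinates of $(1:-1:0)$ and $(1:1:-2)$. There $f$ vanishes automatically. A $3$-cycle fixes at most two points of the line, so the other $p-5$ points form orbits of size $6$, apart from at most one orbit of size $2$. This leaves at most $\lfloor(p-1)/6\rfloor$ conditions. Since
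\[\left\lceil\frac{p-5}{4}\right\rceil>\left\lfloor\frac{p-1}{6}\right\rfloor\qquad\text{for $p=11$ and for $p>13$},\]
some nonzero $u\in W$ satisfies all of them.\qed

\subsection{The proof of Theorem~\ref{thC}}

The twisted coinvariants are a quotient of $M_n(p)$, so they are spanned by the images of the symbols from Lemma~\ref{span}. In this quotient $\langle gD\rangle=-\langle g\rangle$, where $D=\diag(1,\dots,1,-1)$. If $g\in\SL_n(\Z)$ represents $[\ua]$, then negating the $i$-th row of $gD$ gives a matrix in $\SL_n(\Z)$ that represents $[a_1,\dots,-a_i,\dots,a_n]$ and has apartment class $\langle gD\rangle$. So the symbols are now odd in each entry, and those with a zero entry vanish. If $p<2^n$, Lemma~\ref{pigeon} finishes the proof. If $n$ is odd, then $[\ua]=[-\ua]=-[\ua]$, so again all symbols vanish.

Finally, let $n=2$ and $p\in\{5,7,13\}$. Oddness and (R2) give $[x,y]=[y,x]$. By \eqref{three}, the odd function $t(x)=[1,x]$ therefore satisfies
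\[t(-1/x)=-t(x)\qquad\text{and}\qquad t(x)=t(x+1)+t(1+1/x)\qquad\text{for }x\neq0.\]
The second identity at $x=-1$ and $x=1$ gives $t(1)=t(2)=0$, which settles $p=5$. For $p=7$ we also have $t(3)=-t(2)=0$. For $p=13$ the first identity gives $t(5)=t(6)=0$ and $t(4)=-t(3)$, and the second at $x=2$ gives $t(3)=0$.\qed

\end{document}
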